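# Deterministic thinning and splitting of finite point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angel, Holroyd and Soo determined when a homogeneous Poisson process of finite volume can be thinned, without extra randomness, to another one. We extend their theorem to arbitrary finite point processes with densities, with equivariance under a compact group. This gives the exact conditions for isometry-equivariant Poisson thinning on the circle and the sphere, answering two of their questions. We also find the sharp asymptotic threshold in their splitting problem. Splitting a Poisson process of large mean deterministically into two Poisson processes becomes possible when the smaller mean passes $b_*=1.2897\ldots$, the root of $b(1+2e^{-b})=2$.

## 1. Introduction

### Previous results

A *thinning* from a point process $\Pi$ to a law $Q$ is a measurable map $f$ with $f(A)\subseteq A$ such that $f(\Pi)$ has law $Q$. Let $\Pi$ be a Poisson process of intensity $\lambda$ on $[0,1]$. A *$(\lambda,\mu)$-splitting* is a thinning for which $f(\Pi)$ and $\Pi\setminus f(\Pi)$ are Poisson processes of intensities $\mu$ and $\lambda-\mu$.

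For $\lambda>\mu>0$, let $X,Y$ be Poisson variables with means $\lambda,\mu$, and put
$$k=\Big\lfloor \frac{\lambda-\mu}{\log(\lambda/\mu)}\Big\rfloor .$$
Thus $\mathbb P(X=n)\le \mathbb P(Y=n)$ exactly when $n\le k$. The main theorem of Angel, Holroyd and Soo [1] is equivalent to the statement that a Poisson thinning from $\lambda$ to $\mu$ on $[0,1]$ exists if and only if
$$\mathbb P(X\le k+1)\le \mathbb P(Y\le k).\tag{1}$$
They show that $\lambda-\mu\ge1$ suffices and that this is asymptotically sharp. They also obtain the same criterion for rotation-equivariant thinning on the circle and isometry-equivariant thinning on the ball. They leave open the following problems.

- **Questions 1 and 2.** Find the criterion for the circle with all isometries, and for the 2-sphere with rotations or isometries.
- **Question 3.** For which group actions does equivariance leave the criterion unchanged?
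- **Question 4.** When does a $(\lambda,\mu)$-splitting exist?
- **Remark 4.** For $n\ge4$, can one of $n$ independent uniform points on the circle be deleted, deterministically and isometry-equivariantly, leaving $n-1$ independent uniform points? They credit the case $n=3$ to Gurel-Gurevich.

In infinite volume, equivariant thinnings and splittings always exist, by Ball [3] and Holroyd, Lyons and Soo [7]. The finite-volume splitting used in [7] needs auxiliary randomness. Gurel-Gurevich and Peled [5] treat thickening in infinite volume, and ask in general which relations support a deterministic coupling. I know of no later progress on the problems listed above, and of no earlier proof that a deterministic finite-volume splitting exists for any pair $(\lambda,\mu)$.

### Setting

Let $m$ be a Borel probability measure on a Polish space $S$. Let $G$ be a compact metrizable group acting continuously on $S$ and preserving $m$. We assume throughout:

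> **(H)** There is a symmetric $G$-invariant Borel function $\rho:S^2\to\mathbb R$ with $m\{y:\rho(x,y)=c\}=0$ for all $x$ and $c$.

If $G$ is trivial, (H) says only that $m$ has no atoms: take $\rho(x,y)=j(x)+j(y)$ for a Borel injection $j:S\to\mathbb R$.

Condition (H) also holds for every closed group of isometries of a compact connected Riemannian manifold of positive dimension, with normalized volume and with $\rho$ the distance. Indeed, $\rho(x,\cdot)$ has gradient of length one almost everywhere, whereas the gradient of a Lipschitz function vanishes almost everywhere on each level set.

Let $\Omega_n$ be the space of $n$-element subsets of $S$, and let $\Omega=\bigsqcup_{n\ge0}\Omega_n$. Let $M_n$ be the law of a set of $n$ independent points with law $m$, and put $M=\sum_n M_n/n!$. The Poisson process with intensity measure $\ell\,dm$ has $M$-density $e^{-\int\ell\,dm}\prod_{x\in A}\ell(x)$. A map $f$ is *equivariant* if $f(gA)=gf(A)$ for all $g\in G$ and all $A$.

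Call a pair $\{x,y\}\in\Omega_2$ *swappable* if some $g\in G$ interchanges $x$ and $y$. Put
$$\sigma=M_2(\text{swappable pairs}).$$

### New results

**Theorem 1 (general criterion).** Let $P=pM$ and $Q=qM$ be probability measures on $\Omega$ with $G$-invariant densities. Write $A\to B$ if $B\subseteq A$ and neither of the following holds:

- $B=A$ and $p(A)>q(A)$;
- $A$ is a swappable pair and $|B|=1$.

The following are equivalent.

(i) There is an equivariant thinning from $P$ to $Q$.

(ii) There is a coupling $(A,B)$ of $P$ and $Q$ with $A\to B$ almost surely.

(iii) $Q(\mathcal B)\le P\{A: A\to B\text{ for some }B\in\mathcal B\}$ for every Borel set $\mathcal B\subseteq\Omega$.

For homogeneous Poisson processes the criterion is explicit, and it depends on the action only through $\sigma$.

**Theorem 2 (equivariant Poisson thinning).** Let $\lambda>\mu>0$. An equivariant thinning between the Poisson processes of intensities $\lambda m$ and $\mu m$ exists if and only if (1) holds and
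$$
\begin{aligned}
e^{\lambda-\mu}&\ge 1+\lambda+\sigma\lambda^2/2 &&\text{if }k=0,\\
e^{\lambda-\mu}&\ge 1+\sigma\lambda^2/2 &&\text{if }k=1.
\end{aligned}\tag{2}
$$
There is no additional condition if $k\ge2$. The criterion agrees with (1) for all $(\lambda,\mu)$ if and only if $\sigma=0$.

The main theorem of [1] is the case of trivial $G$. We have $\sigma=1$ in each of the following cases:

- the circle with $O(2)$, since a reflection swaps $x$ and $y$;
- the sphere $S^d$, $d\ge2$, with $O(d+1)$ or $SO(d+1)$, since the swapping reflection can be composed with a reflection fixing $x$ and $y$;
- a flat torus with all its isometries, using $z\mapsto x+y-z$.

So Theorem 2 answers Questions 1 and 2 completely. It answers Question 3 for compact groups satisfying (H). Corollary 7 below solves the problem in Remark 4.

The sufficient condition $\lambda-\mu\ge1$ also extends to all inhomogeneous Poisson processes.

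**Theorem 3 (inhomogeneous thinning).** Let $\Lambda_0\le\Lambda_1$ be finite non-atomic measures on $S$ with $\Lambda_1(S)-\Lambda_0(S)\ge1$. Then there is a thinning from the Poisson process of intensity $\Lambda_1$ to that of intensity $\Lambda_0$.

The constant $1$ is optimal, by [1, Corollary 4]. For splitting, the constant is different. The function $b\mapsto b(1+2e^{-b})$ is strictly increasing on $[0,\infty)$, since its derivative is at least $1-2e^{-2}$. Let $b_*=1.2897\ldots$ be the point where it equals $2$.

**Theorem 4 (splitting threshold).** For every $\varepsilon>0$ there is $\lambda_0$ such that, for $\lambda\ge\lambda_0$ and $0<\mu<\lambda$:

(a) there is no $(\lambda,\mu)$-splitting if $\min(\mu,\lambda-\mu)\le b_*-\varepsilon$;

(b) there is a $(\lambda,\mu)$-splitting if $\min(\mu,\lambda-\mu)\ge b_*+\varepsilon$.

This answers Question 4 asymptotically. I do not determine the exact splitting region for each finite $\lambda$. The maps in all four theorems come from an extreme-point argument and are not explicit.

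## 2. Removing auxiliary randomness

A *rule* is a Borel probability kernel $\kappa(A,B)$ that selects a random subset $B$ of each $A\in\Omega$. It is equivariant if $\kappa(gA,gB)=\kappa(A,B)$. If $\mathcal N\subseteq\Omega$ is $M$-null, then $M$-almost every $A$ has no subset in $\mathcal N$. Hence rules preserve absolute continuity with respect to $M$.

Replacing a randomized rule by a deterministic one is a purification problem in the sense of Dvoretzky, Wald and Wolfowitz [4]. We use Lindenstrauss's extreme-point method [8]. The closest precedent is the theorem of Gutmann, Kemperman, Reeds and Shepp [6] that a density on $\mathbb R^n$ bounded by $1$ can be replaced by an indicator with the same $(n-1)$-dimensional marginals. We need a perturbation that also respects permutations and the group $G$.

By (H), the values of $\rho$ on the different unordered pairs from an i.i.d. sample are almost surely distinct. To compare two pairs, condition on all points except one that belongs to the first pair but not the second.

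**Lemma 5.** Let $n\ge2$ and let $E\subseteq\Omega_n$ be an invariant Borel set with $M_n(E)>0$. Let $B_1,\dots,B_N:E\to\Omega$ be equivariant Borel maps with $B_l(A)\subsetneq A$. Then there is a bounded invariant Borel function $h$ on $E$, not almost everywhere zero, such that
$$\int_E h(A)\,\varphi(B_l(A))\,dM_n(A)=0$$
for every $l$ and every bounded Borel $\varphi$.

*Proof.* For $x\in S^n$ write $[x]=\{x_1,\dots,x_n\}$. When $[x]\in E$, put $I_l(x)=\{i:x_i\in B_l([x])\}$. These functions are $G$-invariant and take finitely many values. So there is a $G$-invariant set $F\subseteq\{x:[x]\in E\}$ of positive measure on which every $I_l$ is constant.

A point $z=(x_i^0,x_i^1)_{i\le n}$ of $S^{2n}$ has *corners* $x^\omega=(x_i^{\omega_i})_{i\le n}$, for $\omega\in\{0,1\}^n$. By $n$ applications of the Cauchy–Schwarz inequality, the set of $z$ with all corners in $F$ has measure at least $m^n(F)^{2^n}>0$.

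Let $T(A)\in\mathbb R^{\binom n2}$ be the increasing list of the values of $\rho$ on pairs from $A$. Since $n\ge2$, the $2^n$ vectors $T([x^\omega])$ are distinct for almost every $z$. Hence there is a rational box $U$ for which the invariant set
$$W=\{z:\ \text{all corners lie in }F,\ \text{ and }\ T([x^\omega])\in U\iff\omega=0\}$$
has positive measure. Define a signed measure on $E$ by
$$\nu(\mathcal A)=\int_W\sum_\omega(-1)^{|\omega|}\mathbf 1_{\mathcal A}([x^\omega])\,dm^{2n}(z).$$
It is invariant and $|\nu|\le 2^nM_n$. So it has a bounded density $h$, which we make invariant by averaging over $G$. It is nonzero because $\nu\{T\in U\}=m^{2n}(W)>0$.

Given $l$, choose $i\notin I_l$. For $z\in W$, changing $\omega_i$ reverses the sign and leaves $B_l([x^\omega])$ unchanged. Thus $\int\varphi(B_l)\,d\nu=0$. ∎

**Lemma 6 (purification).** Let $\Pi$ have law $P=pM$, with $p$ invariant. Let $\kappa$ be an equivariant rule that never selects a single point from a swappable pair. Suppose that $\kappa(A,A)\in\{0,1\}$ for all $A$. Let $\Gamma$ be the subset of $\Pi$ selected by $\kappa$.

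Then there is an equivariant Borel map $f$ with $f(A)\subseteq A$ and $f(\Pi)\overset d=\Gamma$. If also $\kappa(A,\emptyset)\in\{0,1\}$ for all $A$, then the same map satisfies $\Pi\setminus f(\Pi)\overset d=\Pi\setminus\Gamma$.

*Proof.* On sets of size at most one, and on swappable pairs, $\kappa$ is already deterministic. We let $f$ agree with it there.

Almost every other set has an equivariant Borel ordering. For a non-swappable pair, the orbits of $(x,y)$ and $(y,x)$ differ, and we compare them in a fixed Borel linear order on the compact subsets of $S^2$. For a set $A$ of size at least three with distinct $\rho$-values, order the points $x$ lexicographically by the increasing lists $(\rho(x,y))_{y\in A\setminus\{x\}}$. These lists are distinct. On the remaining invariant null set, put $f=\emptyset$.

Fix $n\ge2$ and let $\Omega_n^*$ be the invariant collection of $n$-sets just ordered. For $I\subseteq[n]=\{1,\dots,n\}$, let $B_I(A)$ consist of the points with ranks in $I$. The function $\alpha_I(A)=\kappa(A,B_I(A))$ is invariant.

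Let $\mathcal I$ be the invariant Borel $\sigma$-field. Let $\mathcal K$ be the set of families $(\beta_I)_{I\subseteq[n]}$ in $L^\infty(\Omega_n^*,\mathcal I,P)$ such that $\beta_I\ge0$, $\sum_I\beta_I=1$, $\beta_I=0$ wherever $\alpha_I=0$, and
$$\int_{\Omega_n^*}\beta_I\,\varphi(B_J)\,dP=\int_{\Omega_n^*}\alpha_I\,\varphi(B_J)\,dP\tag{3}$$
for all $I$, all $J\ne[n]$ and all bounded Borel $\varphi$. The set $\mathcal K$ contains $\alpha$ and is convex and weak-* compact. By the Krein–Milman theorem it has an extreme point $\beta$.

Suppose that $\beta$ is not almost everywhere $\{0,1\}$-valued. Then there are $I\ne I'$, $\delta>0$ and an invariant set $E$ of positive measure on which $\beta_I,\beta_{I'},p\ge\delta$. Apply Lemma 5 to the maps $B_J$, $J\ne[n]$. Scale $h$ so that $|h|\le\delta^2$, and extend $h/p$ by zero outside $E$. Replacing $(\beta_I,\beta_{I'})$ by $(\beta_I\pm h/p,\ \beta_{I'}\mp h/p)$ gives two distinct elements of $\mathcal K$ with midpoint $\beta$. This contradicts extremality.

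We may therefore set $f=B_I$ where $\beta_I=1$, and $f=\emptyset$ on the invariant null set where $\beta$ is not a unit coordinate vector. By (3) with $J=I$, the contribution of each $I\ne[n]$ to the law of the selected set is unchanged. Since $\alpha_{[n]}\in\{0,1\}$, the support condition forces $\beta_{[n]}=\alpha_{[n]}$. So the remaining contribution is unchanged too.

For complements, use (3) with $J=[n]\setminus I$ when $I\ne\emptyset$. The additional hypothesis gives $\beta_\emptyset=\alpha_\emptyset$. ∎

**Corollary 7 (equivariant deletion).** Let $n\ge3$ and $\mathcal U\sim M_n$. There is an equivariant Borel map $f$ with $f(A)\subseteq A$ and $f(\mathcal U)\sim M_{n-1}$. There is also an invariant function $v$ such that $v(\mathcal U)$ is uniform on $[0,1]$ and independent of $f(\mathcal U)$.

*Proof.* Apply Lemma 6 to the rule that deletes a uniformly chosen point from each $n$-set and keeps all other sets.

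Put $T_B=\{y:f(B\cup\{y\})=B\}$. By exchangeability, as in [1, Lemma 6], the deleted point $x$ has conditional law $n\,m|_{T_B}$ given $f(\mathcal U)=B$. Under this law, $\rho_B(y)=\min_{z\in B}\rho(z,y)$ has no atoms. Take $v=n\,m\{y\in T_B:\rho_B(y)\le\rho_B(x)\}$, which is invariant and conditionally uniform. ∎

## 3. Flows, and the proofs of Theorems 1 and 3

Let $P,Q$ be as in Theorem 1, and put $D=\{p>q\}$.

**Lemma 8.** Let $F$ be a finite measure on the pairs $(A,B)$ with $B\subsetneq A$ and $A\to B$. Suppose that its first and second marginals have $M$-densities $o$ (outflow) and $\iota$ (inflow), and that almost everywhere
$$o-\iota=p-q,\qquad\text{and}\qquad \iota\ge q\ \text{ on }D.$$
Then there is an equivariant thinning from $P$ to $Q$.

*Proof.* Write $F(dA,dB)=o(A)M(dA)K(A,dB)$. Choose the kernel $K$ so that it sends every nonempty set to a proper subset and every swappable pair to $\emptyset$. Put $u=q-p\mathbf 1_{D^c}$. The hypotheses give, almost everywhere,
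$$0\le u\le\iota,\qquad o=p\mathbf 1_D+\iota-u.$$
Since $o(\emptyset)=0$, it follows that $\emptyset\notin D$ and $u(\emptyset)=\iota(\emptyset)$. Choose a Borel function $c:\Omega\to[0,1]$ with $c\,\iota=\iota-u$ almost everywhere and $c(\emptyset)=0$.

Define a rule $\kappa$ as follows. If $A\notin D$, keep $A$. Otherwise take one $K$-step. On each arrival at a set $B$, take another $K$-step with probability $c(B)$, and otherwise stop and output $B$. The procedure ends because the size decreases at each step.

Put $\nu=(p\mathbf 1_DM)K$ and $L(B,\cdot)=c(B)K(B,\cdot)$. Then
$$\iota M=(oM)K=\nu+(\iota M)L.$$
The mass of $(\iota M)L^N$ is at most $(\iota M)\{|B|\ge N\}$, which tends to zero. Iterating therefore gives $\iota M=\sum_{t\ge0}\nu L^t$. The right side is the expected measure of arrivals when $A\sim P$. Hence the output has density
$$p\mathbf 1_{D^c}+(1-c)\iota=q.$$

Now replace $\kappa(A,B)$ by its Haar average $\int_G\kappa(gA,gB)\,dg$. This rule is equivariant and still carries $P$ to $Q$. It has $\kappa(A,A)=\mathbf 1_{D^c}(A)$, and it never selects one point of a swappable pair. Apply Lemma 6. ∎

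**Proof of Theorem 1.**

*(i) ⇒ (ii).* We follow [1]. Let $f$ be a thinning and let $\mathcal J=\{A\in D:f(A)=A\}$. Then $P(\mathcal J)\le P(f^{-1}\mathcal J)=Q(\mathcal J)$, so $M(\mathcal J)=0$. That is,
$$f(A)\ne A\quad\text{for almost every }A\in D.\tag{4}$$
If $f$ is equivariant, then $f(A)$ is fixed by every $g$ that fixes $A$. So $f$ cannot select one point of a swappable pair. Thus $A\to f(A)$ almost surely.

*(ii) ⇒ (i).* The part of the coupling on $\{A=B\}$ has a marginal density $d$ that vanishes on $D$. Apply Lemma 8 to the rest of the coupling, for which $o=p-d$ and $\iota=q-d$.

*(ii) ⇒ (iii)* is immediate.

*(iii) ⇒ (ii).* This is a separation argument of the type used by Strassen [9] and Artstein [2]. Taking $\mathcal B=\Omega$ shows that $P$-almost every $A$ has some $B$ with $A\to B$.

Index the subsets of each $A$ using a Borel linear order on $S$. The rules supported on the relation $\to$ then form a nonempty convex compact subset of $\prod_nL^\infty(\Omega_n,P)^{2^n}$, with the product of the weak-* topologies. The output density depends affinely and continuously on the rule, for the weak topology of $L^1(M)$. So the attainable densities form a weakly compact convex set.

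If $q$ is not attainable, the Hahn–Banach theorem gives a bounded Borel $\varphi$ with
$$\int\varphi\,dQ>\int\max_{B:\,A\to B}\varphi(B)\,dP(A).$$
After adding a constant we may assume $\varphi\ge0$. Integrating (iii) for $\mathcal B=\{\varphi>t\}$ over $t\ge0$ gives the opposite inequality. ∎

**Proof of Theorem 3.** Take $G$ trivial and $m=\Lambda_1/\Lambda_1(S)$. Write $\Lambda_i=\ell_im$, $\delta=\ell_1-\ell_0\ge0$ and $\Delta=\int\delta\,dm\ge1$. For $t\in[0,1]$, let
$$h_t(A)=e^{-\Lambda_0(S)-t\Delta}\prod_{x\in A}\big(\ell_0(x)+t\delta(x)\big),\qquad \bar h=\int_0^1h_t\,dt.$$
Thus $h_0=q$ and $h_1=p$.

Let $F$ be the image of the finite measure $\bar h(B)\delta(x)\,M(dB)\,m(dx)$ under $(B,x)\mapsto(B\cup\{x\},B)$. Its marginal densities are
$$o(A)=\sum_{x\in A}\delta(x)\,\bar h(A\setminus\{x\}),\qquad \iota=\Delta\bar h.$$
Integrating the identity
$$\partial_th_t(A)=\sum_{x\in A}\delta(x)h_t(A\setminus\{x\})-\Delta h_t(A)$$
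over $[0,1]$ gives $p-q=o-\iota$.

The arithmetic–geometric mean inequality gives $h_t\ge q^{1-t}p^t$ for $0<t<1$. Hence $\iota\ge\Delta q\ge q$ on $D$, and Lemma 8 applies. ∎

## 4. Proof of Theorem 2

Write $p_n=\mathbb P(X=n)$ and $q_n=\mathbb P(Y=n)$. Here $D=\{A:|A|>k\}$.

*Necessity.* By (4), almost every input of size at most $k+1$ has an output of size at most $k$. This gives (1). If $k\le1$, almost every swappable pair must be sent to $\emptyset$. If $k=0$, so must almost every singleton. Thus for $k\le1$,
$$q_0\ge p_0+p_1\mathbf 1_{k=0}+\sigma p_2,$$
which is (2).

*Sufficiency.* We verify condition (ii) of Theorem 1. By [1, Lemma 8], (1) implies $\mathbb P(X\le j+1)\le\mathbb P(Y\le j)$ for every $j\ge k$. Consider the nonnegative sequences
$$p'_n=p_n\mathbf 1_{n>k},\qquad q'_n=q_n-p_n\mathbf 1_{n\le k}.$$
They have equal sums, and $\sum_{n\le j+1}p'_n\le\sum_{n\le j}q'_n$ for all $j\ge0$. Take their quantile coupling and add mass $p_n$ at $(n,n)$ for each $n\le k$. This couples $X$ and $Y$ so that $Y=X$ when $X\le k$, and $Y<X$ otherwise.

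Given $(X,Y)$, take $A\sim M_X$ and let $B$ be a uniformly chosen $Y$-element subset of $A$. If $k\ge2$, then $A\to B$ almost surely and we are done.

If $k\le1$, we modify the selection when $X=2$. By the definition of the quantile coupling and by (2),
$$\mathbb P(X=2,Y=0)=\min(p_2,\ q'_0-p'_1)\ge\sigma p_2.$$
So $t=\mathbb P(Y=1\mid X=2)$ is at most $1-\sigma$. If $t=0$, no change is needed.

Otherwise, put $s(x)=m\{y:\{x,y\}\text{ is swappable}\}$. This function is invariant and has mean $\sigma$. In particular, $s(x)=s(y)$ whenever $\{x,y\}$ is swappable. Send every swappable pair to $\emptyset$. From a non-swappable pair $\{x,y\}$, select $\{x\}$ with probability
$$\frac{t}{1-\sigma}\cdot\frac{1+s(x)-s(y)}2,$$
select $\{y\}$ with the symmetric probability, and otherwise select $\emptyset$. Given $X=2$, the selected point has $m$-density
$$\frac t{1-\sigma}\Big(1-s(x)+\int_S\big(s(x)-s(y)\big)\,dm(y)\Big)=t.$$
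So the law of $B$ is unchanged, and now $A\to B$ almost surely.

*The last assertion.* If $\sigma=0$, then (2) coincides with (1) for $k=0$ and is trivial for $k=1$. If $\sigma>0$, take $(\lambda,\mu)=(1,1-\log2)$. Then $k=0$ and (1) holds with equality, so (2) fails. ∎

For example, on the sphere there is a thinning from mean $2$ to mean $1$. There is no rotation-equivariant one, since $k=1$ and $e<3$.

## 5. Splitting: the obstruction

From now on $G$ is trivial. Put $a=\max(\mu,\lambda-\mu)$ and $b=\min(\mu,\lambda-\mu)$. Call the process of mean $a$ *red* and the process of mean $b$ *blue*. Let $p_n,q_n,r_n$ be the Poisson mass functions with means $a+b,\ a,\ b$ respectively.

**Proof of Theorem 4(a).** Suppose a splitting exists. Let $Y,Z$ be the red and blue counts, and let $X=Y+Z$. Put $k=\lfloor b/\log(1+b/a)\rfloor$, so that $a-1<k\le a+b$. By (4), $Z\ge1$ almost surely on $\{X>k\}$. Therefore
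$$(X-k)_+-(Y-k)_+=\min\{Z,(X-k)_+\}\ \ge\ 2\cdot\mathbf 1_{X\ge k+2}-\mathbf 1_{Z=1}.$$
If $N_t$ is Poisson with mean $t$, then $\frac d{dt}\mathbb E(N_t-k)_+=\mathbb P(N_t\ge k)$, which is nondecreasing in $t$. So the left side has expectation at most $b\,\mathbb P(X\ge k)$. We obtain
$$b\,\mathbb P(X\ge k)+be^{-b}\ge2\,\mathbb P(X\ge k+2).$$
As $a\to\infty$, both probabilities tend to $1/2$, uniformly in $b\le b_*$. Hence $b(1+2e^{-b})\ge2-o(1)$, which rules out $b\le b_*-\varepsilon$ for large $\lambda$. ∎

Part (b) does require $\lambda$ to be large. In a $(4,2)$-splitting, (4) would force sets of three or more points to receive both colours. This would give
$$2e^{-2}=\mathbb P(Y=0)+\mathbb P(Z=0)\le2p_0+p_1+p_2=14e^{-4},$$
which is false.

## 6. Splitting: from counts to point sets

By Lemma 6, it suffices to find a randomized splitting in which the events "all red" and "all blue" are determined by the input. The difficulty is that colouring a prescribed family of $n$-sets entirely red biases the law of the red set. We cancel this bias exactly, by steering larger sets away from that family. The construction uses sums modulo $1$, a device also used in [7] and, in discrete form, in the proof credited to Brand in [1].

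Let $\mathcal T$ be the countable set of finite collections of half-open dyadic intervals in $[0,1)$. Identify $\mathbb R/\mathbb Z$ with $[0,1)$. By the isomorphism theorem for non-atomic standard probability spaces, we may take
$$S=[0,1)\times(\mathbb R/\mathbb Z)^{\mathcal T}$$
with the uniform product measure. A point $x$ then has a *position* in $[0,1)$ and independent uniform *marks* $u_\tau(x)$, $\tau\in\mathcal T$. We ignore the null set of configurations with repeated positions.

For $|A|\ge2$, consider the first dyadic generation that separates all the positions in $A$. The *type* $\tau(A)$ is the collection of occupied intervals of that generation, so $|\tau(A)|=|A|$. Define
$$\xi(A)=\sum_{x\in A}u_{\tau(A)}(x)\pmod 1.$$
Given all the positions, $\xi(A)$ is uniform and independent of the marks of any specified proper subset of $A$.

For $n\ge2$ and $\theta\in[0,1]$, put
$$s_n=\max\{2,\lfloor(n+1)/2\rfloor\},\qquad w_n(\theta)=1+\theta+\dots+\theta^{s_n-2}\ge1.$$

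**Lemma 9 (steering).** Let $i\ge2$ and $j\ge1$. Let $H\subseteq[0,1)$ be an interval of length $\theta$, and let $R=\{A\in\Omega_i:\xi(A)\in H\}$. There is a rule that partitions $C\sim M_{i+j}$ into sets $A$ and $B$ such that $B\sim M_j$ and $A$ has $M_i$-density
$$1+w_i(\theta)\,(\theta-\mathbf 1_R).$$
The rule uses only the positions, the marks $u_\tau$ with $|\tau|=i$, and auxiliary randomness.

*Proof.* First put $j-1$ uniformly chosen points into $B$. They are independent of the remaining points, so it suffices to treat $j=1$. Write $C-x$ for $C\setminus\{x\}$, and let $s=s_i$.

Each type occurs at most twice among the sets $C-x$. Indeed, suppose $\tau(C-x)=\tau(C-y)$ with $x\ne y$. Then $x$ and $y$ both lie in the one interval of this type that $C\setminus\{x,y\}$ leaves empty. A third set $C-z$ contains both points, so it cannot have this type.

Let $d=\lfloor(i+1)/2\rfloor$. Using only positions, arrange the $i+1$ points in a cycle so that any two with $\tau(C-x)=\tau(C-y)$ are at cyclic distance $d$. This is possible: there are at most $d$ such pairs, and we put them at places $l$ and $l+d$, for $l=1,2,\ldots$.

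Let $x_1,\dots,x_s$ be consecutive points of the cycle, starting at a uniformly random place. Each $x_l$ is uniform on $C$, so $C-x_l\sim M_i$. If $s\ge3$, then $s=d$ and the types $\tau(C-x_l)$ are distinct.

Let $A=C-x_l$ for the first $l$ such that $C-x_l\notin R$. If there is no such $l$, let $A=C-x_s$.

Fix $l$, and condition on the positions, the starting place and all the marks of $C-x_l$. For $l'<l$, the sum $\xi(C-x_{l'})$ contains the term $u_{\tau(C-x_{l'})}(x_l)$. These terms are different marks of $x_l$; when $s=2$ there is at most one of them. So these sums are conditionally independent and uniform. The conditional probability of choosing $l$ is therefore $\theta^{l-1}\mathbf 1_{R^c}(C-x_l)$ for $l<s$, and $\theta^{s-1}$ for $l=s$. Summing over $l$, we find that $A$ has density
$$w_i(\theta)\mathbf 1_{R^c}+\theta^{s-1}=1+w_i(\theta)(\theta-\mathbf 1_R).$$

For $i\ge2$ independent points with law $m$, the event $R$ has probability $\theta$ and is independent of each single point. So the displayed density gives $A$ the mean measure $i\,m$. Since $C$ has mean measure $(i+1)m$, the deleted point has law $m$. ∎

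Call an array $\pi(i,j)\ge0$, $i,j\ge0$, a *count array* if
$$\sum_j\pi(i,j)=q_i,\qquad\sum_i\pi(i,j)=r_j,\qquad\sum_{i+j=n}\pi(i,j)=p_n.$$
For $n\ge1$ put $\theta_n=\pi(n,0)/p_n$ and $\theta'_n=\pi(0,n)/p_n$. Then $\theta_n+\theta_n'\le1$.

**Proposition 10.** Suppose there are a count array with $\pi(0,1)=0$ and a number $\eta\in[0,1]$ such that, for all $n\ge2$,
$$p_n\le(1-\eta)\,w_n(\theta_n)\,\big(q_n-\pi(n,0)\big)\qquad\text{whenever }\theta_n>0,\tag{5}$$
$$p_n\le\eta\,w_n(\theta'_n)\,\big(r_n-\pi(0,n)\big)\qquad\text{whenever }\theta'_n>0.\tag{6}$$
Then a splitting exists.

*Proof.* For $n\ge2$, define the disjoint families
$$R_n=\{C\in\Omega_n:\xi(C)<\theta_n\},\qquad R'_n=\{C\in\Omega_n:\xi(C)\ge1-\theta'_n\}.$$
If $n\ge2$ and $\theta_n>0$, put
$$\alpha_n=\frac{p_n}{w_n(\theta_n)(q_n-\pi(n,0))},$$
and otherwise put $\alpha_n=0$. Define $\alpha_n'$ in the same way for blue. By (5) and (6), $\alpha_i+\alpha_j'\le1$ for all $i,j$.

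Colour every singleton red. Colour the sets in $R_n$ entirely red, and those in $R'_n$ entirely blue. For any other set of size $n\ge2$, choose $(i,j)$ with $i,j\ge1$ and $i+j=n$, with probability proportional to $\pi(i,j)$. Then colour $i$ points red and $j$ points blue, as follows:

- with probability $\alpha_i$, use Lemma 9 with $R=R_i$ and with $A$ red;
- with probability $\alpha'_j$, use Lemma 9 with the roles of $i,j$ exchanged, with $R=R'_j$ and with $A$ blue;
- otherwise use a uniformly random partition.

None of these three partition rules looks at marks $u_\tau$ with $|\tau|=n$, and both parts are proper subsets. So if one of them is applied to $C\sim M_n$, then $\xi(C)$ is independent of the red set. Separately, it is independent of the blue set. Hence conditioning on $C\notin R_n\cup R_n'$ changes neither marginal law.

The counts have joint law $\pi$. For $i\ge2$, the law of the red set restricted to $\Omega_i$ has $M_i$-density
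$$p_i\mathbf 1_{R_i}+\sum_{j\ge1}\pi(i,j)\big[1+\alpha_iw_i(\theta_i)(\theta_i-\mathbf 1_{R_i})\big].$$
This equals $p_i\mathbf 1_{R_i}+q_i-\theta_ip_i+p_i(\theta_i-\mathbf 1_{R_i})=q_i$. For $i\le1$ every contribution is uniform, and the total mass is $q_i$. So the red process is Poisson. The same calculation applies to the blue process.

The events "all red" and "all blue" are determined by the input, so Lemma 6 gives a deterministic splitting. ∎

## 7. Proof of Theorem 4(b)

Assume $b_*+\varepsilon\le b\le a$. We construct a count array satisfying Proposition 10 when $a$ is large. All $o(1)$ terms are as $a\to\infty$, uniformly in $b$. Following an idea of [7], we perturb the product array $q_ir_j$ while preserving its three families of sums.

### Step 1: weights

We claim there are $J\ge3$, $\delta>0$ and $v_2,\dots,v_J\ge0$ with sum $1$, depending only on $\varepsilon$, such that
$$1+v_2\le b-\delta,\qquad |v_j-v_{j+1}|\le \frac{b^j}{j!}-\delta\quad(2\le j\le J).\tag{7}$$
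Here $v_j=0$ for $j>J$. The right sides increase with $b$, so it suffices to treat $b_0=\min(b_*+\varepsilon,3/2)$. Put
$$\tilde v_2=b_0-1,\qquad \tilde v_j=\sum_{l=j}^J\frac{b_0^l}{l!}\quad(j\ge3),\qquad \Sigma=\sum_{j=2}^J\tilde v_j.$$
As $J\to\infty$,
$$\Sigma\to b_0-1+\sum_{l\ge3}(l-2)\frac{b_0^l}{l!}=1+e^{b_0}\big(b_0+2b_0e^{-b_0}-2\big)>1,$$
because $b_0>b_*$. Fix $J$ with $\Sigma>1$, and put $v_j=\tilde v_j/\Sigma$.

The numbers $\tilde v_j$ satisfy (7) with $b=b_0$ and $\delta=0$. Only the difference $\tilde v_2-\tilde v_3$ needs checking. We have $0\le\tilde v_2\le b_0^2/2$, and
$$0\le\tilde v_3\le\frac{b_0^2}2\sum_{l\ge1}(b_0/3)^l\le \frac{b_0^2}2.$$
Dividing by $\Sigma$ makes all these finitely many inequalities strict, which proves the claim.

### Step 2: the array

Let $e_{i,j}$ be the array with a single $1$ at $(i,j)$. For $n\ge1$ and $j\ge2$, define
$$U_{n,j}=e_{n-1,1}+e_{n,j-1}-e_{n-1,j}-e_{n,0},$$
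$$V_n=e_{1,n}+e_{1,n-1}-e_{0,n}-e_{2,n-1}.$$
The array $U_{n,j}$ has zero row and antidiagonal sums, and its column sums do not depend on $n$. The array $V_n$ has zero column and antidiagonal sums, and its row sums do not depend on $n$. So if $(c_n)$ and $(d_n)$ are absolutely summable with $\sum c_n=\sum d_n=0$, then
$$\pi=(q_ir_j)_{i,j}+r_0\sum_{n\ge1}\sum_{j=2}^Jc_nv_jU_{n,j}+\sum_{n\ge1}d_nV_n$$
has the sums required of a count array.

*Choice of $c_n$.* Let $L=a^{1/4}$ and $\psi(x)=\min\{1,\max\{0,x/L\}\}$. Put
$$\phi_n^+=\psi(n-a+L),\qquad\phi_n^-=\min\{\psi(a-L-n),\ \psi(n-a+L^3)\}.$$
Since $L\ll\sqrt a\ll L^3$, the central limit theorem gives $\sum_nq_n\phi_n^\pm\to1/2$. So there is $\gamma=1+o(1)$ for which $\phi_n=\phi^+_n-\gamma\phi_n^-$ satisfies $\sum_n q_n\phi_n=0$. Set $c_n=q_n\phi_n$. We have
$$\phi_n=0\ \ (n\le a-L^3),\qquad\phi_n=1\ \ (n\ge a),$$
$$-\gamma\le\phi_n\le1,\qquad\sup_n|\phi_{n+1}-\phi_n|=o(1).$$

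*Choice of $d_n$.* Let $N=0.9\,a/\log(1+a/b)$. Then $N\ge0.9\,a/\log(1+a)\to\infty$. Also $N\ge0.9\,b/\log2\ge1.25\,b$, because $x/\log(1+x)$ is increasing. For $Z$ Poisson with mean $b$, Chebyshev's inequality gives $\mathbb P(Z>N)\le20/N=o(1)$. Since $b\ge1$, we have $r_1\le\frac32(r_2+r_3)$ and $\mathbb P(Z\ge2)\ge1-2/e$. Therefore
$$\gamma':=\frac{r_1+\mathbb P(Z>N)}{\mathbb P(2\le Z\le N)}\le\frac32+o(1).$$
Set $d_n=q_0r_n$ for $n=1$ and for $n>N$, and set $d_n=-\gamma'q_0r_n$ for $2\le n\le N$. Then $\sum d_n=0$. Also put $d_0=0$.

### Step 3: nonnegativity

For large $a$, the terms $U_{n,j}$ affect only rows $i\ge3$. The terms $V_n$ affect only rows $0,1,2$.

In the first three rows, $\pi(1,0)=q_1r_0+d_1>0$, and
$$
\begin{aligned}
\pi(0,j)&=q_0r_j-d_j\ge0,\\
\pi(1,j)&=q_1r_j+d_j+d_{j+1}\ge q_0r_j\big(a-\gamma'(1+b/2)\big)\qquad(j\ge1),\\
\pi(2,j)&=q_2r_j-d_{j+1}\ge q_0r_j(a^2/2-b).
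\end{aligned}
$$
These are nonnegative for large $a$, since $b\le a$ and $\gamma'\le\frac32+o(1)$. Moreover, $\pi(0,j)=0$ for $j=1$ and for $j>N$.

For $i\ge3$,
$$
\begin{aligned}
\pi(i,0)/r_0&=q_i(1-\phi_i),\\
\pi(i,1)/r_0&=bq_i+c_{i+1}+v_2c_i,\\
\pi(i,j)/r_0&=\frac{b^j}{j!}q_i-v_jc_{i+1}+v_{j+1}c_i\qquad(j\ge2).
\end{aligned}
$$
The first line is nonnegative, and entries with $j>J$ are unchanged. For $1\le j\le J$ there are three cases.

- If $i\le a-L^3-1$, the entries are unchanged.
- If $i\ge a$, then $0\le c_{i+1}\le c_i=q_i$, and (7) gives nonnegativity.
- Otherwise $q_{i+1}/q_i=a/(i+1)=1+o(1)$, so $c_{i+1}=q_i(\phi_i+o(1))$. Since $|\phi_i|\le1+o(1)$, (7) gives $\pi(i,j)\ge r_0q_i(\delta-o(1))>0$.

Thus $\pi$ is a count array with $\pi(0,1)=0$.

### Step 4: conditions (5) and (6)

Take $\eta=2e^{-a/10}$.

If $\theta_n'>0$, then $n\le N$, and so
$$p_n/r_n=e^{-a}(1+a/b)^n\le e^{-a/10}.$$
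Hence $\eta(r_n-\pi(0,n))\ge\eta(r_n-p_n)\ge\eta r_n/2\ge p_n$. This proves (6).

If $\theta_n>0$, then $n<a$. We use the formula $q_n/p_n=e^b(1+b/a)^{-n}$.

For $2\le n<a/4$, it gives $q_n/p_n\ge e^{3b/4}>2.1$. Hence
$$(1-\eta)(q_n-\pi(n,0))\ge1.1(1-\eta)p_n\ge p_n,$$
and (5) holds.

For $a/4\le n<a$, we have
$$\theta_n=(1-\phi_n)(1+b/a)^{-n}\le(1-\phi_n)(1+1/a)^{-n}.$$
This is at most $e^{-1/4}+o(1)$ when $n\le a-L^3$, and at most $2/e+o(1)$ otherwise. So $\theta_n\le0.8$ for large $a$. Next, $\log(1+x)\le x-x^2/6$ on $[0,1]$, which gives
$$q_n/p_n\ge e^{b^2/(6a)}\ge e^{1/(6a)}.$$
In particular, $q_n-\pi(n,0)\ge(1-\theta_n)q_n$. The right side of (5) is therefore at least
$$(1-\eta)\big(1-\theta_n^{s_n-1}\big)q_n\ \ge\ (1-2e^{-a/10})\big(1-0.8^{\,a/8-1}\big)e^{1/(6a)}\,p_n.$$
The first two factors are exponentially close to $1$, so this exceeds $p_n$ for large $a$. This proves (5).

Proposition 10 now gives a splitting. Since $a\ge\lambda/2$, Theorem 4(b) follows. ∎
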